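\documentclass[12pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb,amsthm,mathrsfs,esint}
\usepackage{fullpage}
\usepackage{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calQ}{\mathcal{Q}}
\newcommand{\vf}{\mathbf{f}}
\newcommand{\ve}{\mathbf{e}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\pp}{{p(\cdot)}}
\newcommand{\cpp}{{p'(\cdot)}}
\newcommand{\Lpp}{L^\pp}
\newcommand{\scrW}{\mathscr{W}^{1,\pp}}
\newcommand{\scrH}{\mathscr{H}^{1,\pp}}
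\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Optimal Exponents for Convolution Operators]{The Optimal Class of Exponents for Convolution Operators with Matrix $\A_\pp$ Weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cruz-Uribe and Penrod proved that if $\pp$ is log-H\"older continuous and $W$ is a matrix $\A_\pp$ weight, then approximate identities converge in $\Lpp(W)$ and are uniformly bounded, with a constant linear in $[W]_{\A_\pp}$. We replace log-H\"older continuity by necessary and sufficient conditions. Provided $\A_\pp$ is not empty, the linear bound holds if and only if among any $N$ disjoint cubes of equal size there is one on which $1/\pp$ oscillates by $O(1/\log N)$. When $1<p_-\le p_+<\infty$, uniform boundedness holds for every $\A_\pp$ weight, with no requirement on the constant, if and only if an integral form of this condition holds. Both conditions admit discontinuous exponents for which the maximal operator is unbounded for every weight. We deduce an $H=W$ theorem for these exponents. We also show that the $A_\pp$ condition and the unweighted maximal inequality together do not imply the weighted one.
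\end{abstract}
\maketitle

\section{Introduction}

This paper is about the regularity of the exponent needed in the theory of matrix weights on variable Lebesgue spaces. For log-H\"older continuous exponents, the scalar $A_\pp$ condition characterizes the weighted maximal inequality \cite{CDH,CFN}. Cruz-Uribe and Penrod \cite{CP} introduced the matrix class $\A_\pp$ and, under the same regularity, proved that approximate identities are bounded and converge. Later work on matrix weights, such as that of Nieraeth and Penrod \cite{NP} on maximal and singular operators and that of Yang, Yuan and Zeng \cite{YYZ} on Besov spaces, retains this hypothesis.

Some weaker hypotheses are known. It is observed in \cite[Remark 4.3]{CP} that Berezhnoi's property $\G$ \cite{Be} suffices. In the scalar case, \c{C}etin, Cruz-Uribe and Rodney \cite{CCR} treat approximate identities and $H=W$ under the strong Muckenhoupt condition, that is, the uniform boundedness of the averaging operators over all disjoint families of cubes (see \cite{Di,Ni}). For the maximal operator $M$, Gon\c{c}alves, Oikari and Roberts \cite{GOR} characterize boundedness for a given pair $(\pp,w)$ by the existence of an auxiliary density, and Lerner \cite{Le26} gives an integral test in the unweighted case.

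Our goal is to determine all the exponents for which the $\A_\pp$ condition alone controls convolution operators. The answer includes exponents for which property $\G$ fails and no weight satisfies the strong Muckenhoupt condition.

We need some definitions to state the results. An exponent is a measurable function $\pp:\R^n\to[1,\infty]$. Its essential infimum and supremum are $p_-$ and $p_+$, and its conjugate is $\cpp$. Let
\[
\rho_\pp(f)=\int_{\R^n}|f(x)|^{p(x)}\,dx,\qquad
\|f\|_\pp=\inf\{\lambda>0:\rho_\pp(f/\lambda)\le1\},
\]
where $t^\infty$ is $0$ for $t\le 1$ and $\infty$ for $t>1$. A matrix weight $W$ is a measurable function whose values are a.e.\ positive definite, symmetric $d\times d$ matrices. The space $\Lpp(W)$ has the norm $\|\vf\|_{\Lpp(W)}=\||W\vf|\|_\pp$, and $W\in\A_\pp$ means that
\[
[W]_{\A_\pp}=\sup_Q|Q|^{-1}\Big\|\,\big\||W(x)W^{-1}(y)|_\op\chi_Q(y)\big\|_{\cpp,y}\,\chi_Q(x)\Big\|_{\pp,x}<\infty .
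\]
When $d=1$ we write $w\in A_\pp$. In this case $[w]_{A_\pp}=\sup_Q[w]_Q$, where
\[ [w]_Q=|Q|^{-1}\|w\chi_Q\|_\pp\|w^{-1}\chi_Q\|_\cpp . \]

Throughout, we set $q(x)=1/p(x)$, $q_Q=\fint_Qq\,dx$ and $p_Q=1/q_Q$. A \emph{uniform family} is a collection of pairwise disjoint cubes with the same side length.

\begin{definition}
For $1\le r<\infty$, we say that $\pp\in LO_r$ (logarithmic oscillation) if
\[
[\pp]_r=\sup_{N\ge1}\ \sup_{\#\calQ=N}\ \min_{Q\in\calQ}\Big(\fint_QN^{r|q(x)-q_Q|}\,dx\Big)^{1/r}<\infty,
\]
where $\calQ$ ranges over uniform families. For $r=\infty$, replace the mean by the essential supremum of $N^{|q-q_Q|}$ on $Q$. Let $LO=\bigcap_{r<\infty}LO_r$.
\end{definition}

Thus $\pp\in LO_\infty$ if among any $N\geq2$ disjoint cubes of equal size there is one on which $1/\pp$ oscillates by at most $C/\log N$.

For a kernel $\phi$, let $\phi_t(x)=t^{-n}\phi(x/t)$, and let $\|\phi\|_*$ be the infimum of $\|\Phi\|_{L^1}$ over all radial, nonincreasing $\Phi\ge|\phi|$. A \emph{mollifier} is a nonnegative, radial, nonincreasing $\phi\in C_c^\infty(B(0,1))$ with integral $1$. Our first main result identifies the exponents for which $\A_\pp$ is sufficient.

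\begin{theorem}\label{thm:main}
Suppose $1<p_-\le p_+<\infty$ and $A_\pp\neq\emptyset$. The following are equivalent.
\begin{enumerate}
\item[(a)] $\pp\in LO$.
\item[(b)] For all $d,A\ge1$ there is $C=C(n,d,\pp,A)$ such that, whenever $[W]_{\A_\pp}\le A$, $\|\phi\|_*<\infty$ and $\vf\in\Lpp(W)$,
\begin{equation}\label{eq:bound}
\sup_{t>0}\|\phi_t*\vf\|_{\Lpp(W)}\le C\|\phi\|_*\|\vf\|_{\Lpp(W)} .
\end{equation}
\item[(c)] There is a mollifier $\phi$ such that, for each scalar $w\in A_\pp$, the operators $f\mapsto\phi_t*f$, $t>0$, are uniformly bounded on $\Lpp(w)$.
\end{enumerate}
If these hold and $\int\phi\,dx=1$, then in the setting of (b),
\begin{equation}\label{eq:conv}
\lim_{t\to0}\|\phi_t*\vf-\vf\|_{\Lpp(W)}=0 .
\end{equation}
\end{theorem}

The constant in \cite[Theorem 1.3]{CP} is linear in $[W]_{\A_\pp}$. Our second main result says exactly when this is so. It allows $p_-=1$ and $p_+=\infty$.

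\begin{theorem}\label{thm:linear}
Let $\pp$ be any exponent with $A_\pp\ne\emptyset$. The following are equivalent.
\begin{enumerate}
\item[(a)] $\pp\in LO_\infty$.
\item[(b)] For all $d$ and all $W\in\A_\pp$, \eqref{eq:bound} holds with $C=C(n,\pp)[W]_{\A_\pp}$.
\item[(c)] There are a mollifier $\phi$ and a constant $C$ such that, for all scalar $w\in A_\pp$ and all $f$, $\sup_t\|\phi_t*f\|_{\Lpp(w)}\le C[w]_{A_\pp}\|f\|_{\Lpp(w)}$.
\end{enumerate}
In (b) one can take $C(n,\pp)=C(n)[\pp]_\infty^4$. If these hold, $p_+<\infty$ and $\int\phi\,dx=1$, then \eqref{eq:conv} holds.
\end{theorem}

\begin{remark}
Write $LH$ for the class of exponents such that $1/\pp$ is log-H\"older continuous locally and at infinity. We show in Section \ref{sec:ex} that
\[ LH\subsetneq LO_\infty\subsetneq LO, \]
and that both inclusions remain strict among exponents with $A_\pp\ne\emptyset$. For instance, $1/p(x)=\frac12+\frac14\sin\log|x|$ gives an exponent in $LO_\infty$ that has $A_\pp$ weights, although $M$ is unbounded on $\Lpp(w)$ for every $w$.
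\end{remark}

\begin{remark}
The assumption $A_\pp\ne\emptyset$ only prevents (b) and (c) from being vacuous. We do not know the analogue of Theorem \ref{thm:main} when $p_-=1$ or $p_+=\infty$. Our weights and exponents are defined on $\R^n$; estimates on a subset $\Omega$ follow by extending $\vf$ by zero.
\end{remark}

The necessity part of Theorem \ref{thm:main} has a consequence for the maximal operator. To the best of our knowledge, the implication it refutes was conjectured by Diening and H\"ast\"o \cite{DH}.

\begin{corollary}\label{cor:DH}
There are a continuous exponent $\frac43\le\pp\le2$, equal to $2$ outside the unit cube, and a weight $w\in A_\pp$, such that $M$ is bounded on $\Lpp$ but not on $\Lpp(w)$. Moreover, no mollifier gives uniformly bounded operators on $\Lpp(w)$.
\end{corollary}

Finally, we extend the $H=W$ theorem \cite[Theorem 1.4]{CP}. For an open set $\Omega$, let $\scrW(W,\Omega)$ be the space of weakly differentiable $\vf:\Omega\to\R^d$ for which the norm $\|\vf\chi_\Omega\|_{\Lpp(W)}+\sum_j\|(\partial_j\vf)\chi_\Omega\|_{\Lpp(W)}$ is finite. Let $\scrH(W,\Omega)$ be the closure of its smooth elements.

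\begin{corollary}\label{cor:HW}
Suppose $p_+<\infty$, and either $\pp\in LO_\infty$, or $\pp\in LO$ and $p_->1$. If $W\in\A_\pp$, then $\scrH(W,\Omega)=\scrW(W,\Omega)$, and $C_c^\infty(\R^n;\R^d)$ is dense in $\scrW(W,\R^n)$.
\end{corollary}

The paper is arranged as follows. Section \ref{sec:prelim} contains preliminary lemmas. In Section \ref{sec:avg} we state versions of the main theorems for averaging operators, and we prove them in Sections \ref{sec:lin}--\ref{sec:nec}. We pass to convolution operators in Section \ref{sec:conv}. Section \ref{sec:ex} contains the examples and the proof of Corollary \ref{cor:DH}, and Section \ref{sec:HW} the proof of Corollary \ref{cor:HW}.

Our notation is standard. Cubes are half-open, with sides parallel to the axes. The side length and center of $Q$ are $\ell(Q)$ and $c_Q$, and $\lambda Q$ is the concentric dilate. We let $\D_k(Q)$ be the partition of $Q$ into $2^{nk}$ equal cubes, and $\D(Q)=\bigcup_{k\ge0}\D_k(Q)$. We write $\langle h\rangle_Q=\fint_Qh\,dx$ and $v(E)=\int_Ev\,dx$. Constants $C$ and $c$ may change from one occurrence to the next.

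\section{Preliminaries}\label{sec:prelim}

We use the following facts from \cite[Section 3.2]{DHHR}:
\begin{equation}\label{eq:dual}
\int|fg|\,dx\le2\|f\|_\pp\|g\|_\cpp,\qquad
\|f\|_\pp\le2\sup_{\|g\|_\cpp\le1}\int|fg|\,dx .
\end{equation}
Also, $\|f\|_\pp\le\max\{1,\rho_\pp(f)\}$, and $\rho_\pp(f)\le\|f\|_\pp$ if $\|f\|_\pp\le1$. When $p_+<\infty$, the dominated convergence theorem holds in $\Lpp$, and $\|f\|_\pp^{p_+}\le\rho_\pp(f)$ if $\|f\|_\pp\le1$.

Since $1/\cpp=1-q$, the classes $LO_r$ are closed under conjugation. For finite $r$ we apply them in the following form.

\begin{lemma}\label{lem:count}
Let $\pp\in LO_r$, $r<\infty$, and $s>0$. In any uniform family, fewer than $e^{s/r}$ cubes satisfy $\fint_Qe^{s|q-q_Q|}\,dx>[\pp]_r^r$.
\end{lemma}

\begin{proof}
If $N\ge e^{s/r}$, then $N^{r|q-q_Q|}\ge e^{s|q-q_Q|}$, so $N$ such cubes would contradict the definition of $[\pp]_r$.
\end{proof}

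The next lemma is the classical Calder\'on--Zygmund argument for $A_\infty$ weights.

\begin{lemma}\label{lem:Ainf}
Let $0<c<1$ and let $v\ge0$ be integrable on $Q$. Suppose $v(E)\ge c\,v(R)$ whenever $R\in\D(Q)$, $E\subset R$ and $|E|\ge|R|/2$. Then there are $C$ and $\delta\in(0,1]$, depending only on $n$ and $c$, such that for $E\subset Q$ and $h\ge0$,
\[
v(E)\le C\Big(\frac{|E|}{|Q|}\Big)^\delta v(Q),\qquad
\int_Qhv\,dx\le Cv(Q)\Big(\fint_Qh^{2/\delta}\,dx\Big)^{\delta/2}.
\]
\end{lemma}

\begin{proof}
Let $|E|>0$ and $\lambda=2^{-n-1}$, and let $J$ be the largest integer with $|E|\le\lambda^J|Q|$. For $1\le j\le J$, let $\Omega_j$ be the union of the maximal $R\in\D(Q)$ with $|E\cap R|>\lambda^j|R|$. Each such $R$ satisfies $|E\cap R|\le2^n\lambda^j|R|$, so $|\Omega_{j-1}\cap R|\le|R|/2$ if $j\ge2$. Hence $v(\Omega_{j-1})\le(1-c)v(\Omega_j)$. Since $E\subset\Omega_1$ a.e.\ when $J\geq 1$, we get $v(E)\le(1-c)^{J-1}v(Q)$, which is the first estimate. If $\fint_Qh^{2/\delta}\,dx=1$, it gives $v(\{h>t\})\le Ct^{-2}v(Q)$, and the second follows.
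\end{proof}

We will also need a discrete version of Frostman's lemma.

\begin{lemma}\label{lem:frost}
Let $0<\beta\le1$ and $\Lambda\ge1$. Every uniform family of $N$ cubes of side $\ell$ has a subfamily $\F$ such that $\#\F\ge c(n,\Lambda)N^{\beta/n}$, the cubes $\Lambda Q$, $Q\in\F$, are pairwise disjoint, and every cube $P$ contains at most $C(n)(\ell(P)/\ell)^\beta$ members of $\F$.
\end{lemma}

\begin{proof}
Assume $\ell=1$. Let $S$ be a maximal set of centers such that $\#(S\cap R)\le\ell(R)^\beta$ for all standard dyadic cubes $R$ with $\ell(R)\ge1$. By maximality, every center lies in such an $R$ with $\ell(R)^\beta\le2\#(S\cap R)$. Let $R_i$ be the maximal dyadic cubes with this property. A unit dyadic cube contains at most one center, so
\[ N\le\sum_i\ell(R_i)^n\le\Big(\sum_i\ell(R_i)^\beta\Big)^{n/\beta}\le(2\#S)^{n/\beta}. \]
The cubes centered in $S$ satisfy the last assertion, because a cube $P$ with $\ell(P)\geq1$ is covered by $2^n$ dyadic cubes of side between $\ell(P)$ and $2\ell(P)$. Each $\Lambda Q$ meets at most $(2\Lambda+1)^n$ others, so a greedy selection gives $\F$.
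\end{proof}

\section{Matrix $\A_\pp$ and Averaging Operators}\label{sec:avg}

As in \cite{CMR,CP}, we control convolutions by averaging operators, but we use only cubes of equal size. Let $\calN(W)\in[0,\infty]$ be the best constant in
\begin{equation}\label{eq:N}
\sum_{Q\in\calQ}\frac1{|Q|}\int_Q\int_Q|W(x)W^{-1}(y)|_\op\,g(x)f(y)\,dy\,dx\le\calN(W)\|f\|_\pp\|g\|_\cpp,
\end{equation}
where $f,g\ge0$ and $\calQ$ is any uniform family. Let $A_\calQ f=\sum_{Q\in\calQ}\langle f\rangle_Q\chi_Q$. For a scalar weight, \eqref{eq:dual} shows that $A_\calQ$ has norm at most $2\calN(w)$ on both $\Lpp(w)$ and $L^\cpp(w^{-1})$. Our main theorems will follow from the next two results.

\begin{theorem}\label{thm:avglin}
If $\pp\in LO_\infty$, then $\calN(W)\le16[\pp]_\infty^4[W]_{\A_\pp}$. Conversely, if $A_\pp\ne\emptyset$ and $\calN(w)\le C_0[w]_{A_\pp}$ for all $w\in A_\pp$, then $\pp\in LO_\infty$.
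\end{theorem}

\begin{theorem}\label{thm:avg}
Let $1<p_-\le p_+<\infty$. If $\pp\in LO$ and $[W]_{\A_\pp}\le A$, then $\calN(W)\le C(n,d,\pp,A)$. Conversely, if $A_\pp\ne\emptyset$ and $\calN(w)<\infty$ for all $w\in A_\pp$, then $\pp\in LO$.
\end{theorem}

We first record some properties of weights that need no regularity of $\pp$. For a nonzero $\ve\in\R^d$, both $|W(x)\ve|/|W(y)\ve|$ and $|W^{-1}(y)\ve|/|W^{-1}(x)\ve|$ are at most $|W(x)W^{-1}(y)|_\op$. Therefore
\begin{equation}\label{eq:scalar}
[\,|W\ve|\,]_{A_\pp}\le[W]_{\A_\pp},\qquad[\,|W^{-1}\ve|\,]_{A_\cpp}\le[W]_{\A_\pp}.
\end{equation}

\begin{lemma}\label{lem:doub}
If $E\subset Q$ and $|E|>0$, then
\begin{equation}\label{eq:doub}
\|w\chi_Q\|_\pp\le2[w]_Q\frac{|Q|}{|E|}\|w\chi_E\|_\pp .
\end{equation}
If $p_+<\infty$ and $[w]_{A_\pp}\le A$, there are $C$ and $\gamma\in(0,1]$, depending only on $p_+$ and $A$, such that for all cubes $R\subset Q$,
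\begin{equation}\label{eq:rev}
\|w\chi_R\|_\pp\le C\big(\ell(R)/\ell(Q)\big)^\gamma\|w\chi_Q\|_\pp .
\end{equation}
\end{lemma}

\begin{proof}
The first bound follows from $|E|\le2\|w\chi_E\|_\pp\|w^{-1}\chi_Q\|_\cpp$. Now let $\ell(R)=\ell(Q)/2$ and $\|w\chi_Q\|_\pp=1$. By \eqref{eq:doub}, $\rho_\pp(w\chi_{Q\setminus R})\ge(4A)^{-p_+}$, so $\|w\chi_R\|_\pp^{p_+}\le1-(4A)^{-p_+}$. Iterating along a chain of nested cubes gives \eqref{eq:rev}.
\end{proof}

\begin{lemma}\label{lem:osc}
If $h$ is bounded on $Q$, then $\fint_Qe^{|h-\langle h\rangle_Q|}\,dx\le8[w]_Q[we^h]_Q$.
\end{lemma}

\begin{proof}
Apply H\"older's inequality to $e^h=(we^h)w^{-1}$ and $e^{-h}=w(we^h)^{-1}$. This gives $\langle e^h\rangle_Q\langle e^{-h}\rangle_Q\le4[w]_Q[we^h]_Q$. If $\langle h\rangle_Q=0$, as we may assume, both factors on the left are at least $1$, so each is bounded by the right-hand side.
\end{proof}

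Multiplying a weight by $e^{sq}$ multiplies the modular by $e^s$. The next lemma is thus a form of the idea, due to Diening \cite{Di} and also used in \cite{GOR}, of testing averages at every level of the modular.

\begin{lemma}\label{lem:tilt}
Let $w\in A_\pp$, $\calN(w)<\infty$ and $s\ge0$. In any uniform family, fewer than $e^s$ cubes satisfy $[we^{sq}]_Q>36\,\calN(w)$.
\end{lemma}

\begin{proof}
Take $N=\lceil e^s\rceil\le2e^s$ cubes $Q_j$ from the family. By \eqref{eq:dual}, there are $f_j,g_j\ge0$ supported in $Q_j$ with $\|f_j\|_\pp\le1$, $\|g_j\|_\cpp\le1$ and
\[ \frac1{|Q_j|}\int g_jwe^{sq}\,dx\int f_jw^{-1}e^{-sq}\,dx\ge\frac19[we^{sq}]_{Q_j}. \]
The functions $f=e^{-sq}\sum f_j$ and $g=e^{-s(1-q)}\sum g_j$ have modulars at most $Ne^{-s}\le2$, and so norms at most $2$. By \eqref{eq:N}, $e^{-s}\sum_j[we^{sq}]_{Q_j}\le36\,\calN(w)$. Hence one of the terms is at most $36\,\calN(w)$.
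\end{proof}

\section{The Linear Bound}\label{sec:lin}

In this section we prove Theorem \ref{thm:avglin}. The first half establishes property $\G$ for uniform families. The second tests on sets where $\pp$ takes separated values, as is done for property $\G$ in \cite{KSZ}; the additional task is to build a weight that detects these sets.

\begin{proof}[Proof of Theorem \ref{thm:avglin}]
Let $\pp\in LO_\infty$. It suffices to consider a finite uniform family $\{Q_j\}$, ordered so that $\epsilon_j=\|q-q_{Q_j}\|_{L^\infty(Q_j)}$ is nonincreasing. The definition, applied to the first $j$ cubes, gives $j^{\epsilon_j}\le[\pp]_\infty$. Let $\|f\|_\pp,\|g\|_\cpp\le1$, and put
\[ m_j=\max\{\rho_\pp(f\chi_{Q_j}),\,\rho_\cpp(g\chi_{Q_j}),\,j^{-2}\}. \]
Then $m_j\le1$ and $\sum m_j\le4$. If $q_j^-$ and $q_j^+$ are the essential bounds of $q$ on $Q_j$, the definition of the norm yields
\[
\|f\chi_{Q_j}\|_\pp\|g\chi_{Q_j}\|_\cpp\le m_j^{q_j^-}m_j^{1-q_j^+}\le m_j^{1-2\epsilon_j}\le j^{4\epsilon_j}m_j\le[\pp]_\infty^4m_j .
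\]
By two applications of H\"older's inequality, the $j$th term of \eqref{eq:N} is at most $4[W]_{\A_\pp}$ times this product. Summing proves the first assertion.

For the converse, fix $w_0\in A_\pp$. Consider a uniform family of $N$ cubes of side $\ell$, each with $\|q-q_Q\|_{L^\infty(Q)}>\eta$, where $0<\eta<1$. We must show that $N^\eta\le C$.

Given $Q$ in the family, let $Q'$ be its translate by $2\ell$ in the first coordinate. Some essential value of $q$ on $Q$ differs by more than $\eta/2$ from some essential value on $Q'$. Hence there are a multiple $a$ of $\eta/4$, with $0<a<a+\eta/4<1$, and two sets of positive measure, one in $Q$ and one in $Q'$, such that $q\le a$ on one and $q\ge a+\eta/4$ on the other. The same $a$ works for at least $\eta N/4$ cubes. Apply Lemma \ref{lem:frost} to these cubes with $\beta=1/2$ and $\Lambda=7$. We obtain $Q_1,\dots,Q_m$, with $m\ge c(\eta N)^{1/(2n)}$, and sets $E_j,F_j\subset5Q_j$ such that
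\[ q\ge a+\eta/4\ \text{ on }E=\bigcup E_j,\qquad q\le a\ \text{ on }F=\bigcup F_j . \]
Moreover, any cube that meets both $E$ and $F$ has side at least $\ell$.

Define
\[
u=\sum_j\frac{w_0\chi_{E_j}}{\|w_0\chi_{E_j}\|_\pp},\qquad
v=\sum_j\frac{w_0^{-1}\chi_{F_j}}{\|w_0^{-1}\chi_{F_j}\|_\cpp},
\]
and let $w_\lambda$ equal $\lambda u$ on $E$, $(\lambda v)^{-1}$ on $F$, and $w_0$ elsewhere. For large $\lambda$ we have $w_\lambda\le\lambda u+w_0$ and $w_\lambda^{-1}\le\lambda v+w_0^{-1}$. Since $u/w_0$ and $vw_0$ are bounded,
\[ [w_\lambda]_{A_\pp}\le\lambda^2\sup_P|P|^{-1}\|u\chi_P\|_\pp\|v\chi_P\|_\cpp+O(\lambda),\qquad\lambda\to\infty. \]
Only cubes with $\ell(P)\ge\ell$ contribute. If such a cube meets $5Q_j$, then $Q_j\subset9P$, and this happens for at most $C(\ell(P)/\ell)^{1/2}$ indices $j$. By the triangle inequality, the product of the two norms is at most $C\ell(P)/\ell\le C|P|\ell^{-n}$. Thus $[w_\lambda]_{A_\pp}\le C(n)\lambda^2\ell^{-n}+O(\lambda)$.

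Choose $f_j,g_j\ge0$, supported in $F_j$ and $E_j$ respectively, with $\|f_j\|_\pp,\|g_j\|_\cpp\le1$, $\int f_jv\,dx\ge1/3$ and $\int g_ju\,dx\ge1/3$. The bounds on $q$ give
\[ \Big\|\sum f_j\Big\|_\pp\le m^a,\qquad\Big\|\sum g_j\Big\|_\cpp\le m^{1-a-\eta/4}. \]
Apply \eqref{eq:N} to $w_\lambda$ and the family $\{5Q_j\}$:
\[ \frac{m\lambda^2}{9(5\ell)^n}\le C_0\big(C(n)\lambda^2\ell^{-n}+O(\lambda)\big)m^{1-\eta/4}. \]
Letting $\lambda\to\infty$, we get $m^{\eta/4}\le C(n)C_0$. Therefore $(\eta N)^\eta\le C(n,C_0)$, and since $\eta^\eta\ge1/2$ the proof is complete.
\end{proof}

\section{Sufficiency of the $LO$ Condition}\label{sec:suff}

In this section we prove the first half of Theorem \ref{thm:avg}, so we assume $1<p_-\le p_+<\infty$. The main step is a modular inequality with a summable error. Inequalities of this type appear in \cite{Di,Le17,GOR}. Here the error must not depend on the weight, since in the matrix case we use a different scalar weight on each cube.

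\begin{prop}\label{prop:key}
Let $\pp\in LO$ and $A\ge1$. There are a constant $C$ and numbers $b_Q\ge0$, with $\sum_{Q\in\calQ}b_Q\le C$ for every uniform family $\calQ$, such that
\[ \int_Q\Big(\frac{tw(x)}{\|w\chi_Q\|_\pp}\Big)^{p(x)}dx\le C(t^{p_Q}+b_Q) \]
for all cubes $Q$, all $0\le t\le1$, and all $w$ with $[w]_{A_\pp}\le A$.
\end{prop}

Fix such a weight $w$. No reverse H\"older inequality is available in advance, so we work with finitely many dyadic generations and use induction on their number. Since $w$ and $w^{-1}$ are locally integrable, so is $u=\log w$. Let
\[ a_Q=e^{\langle u\rangle_Q}|Q|^{q_Q}. \]
The function $(y,z)\mapsto ze^{y/z}$ is convex on $\R\times(0,\infty)$. Jensen's inequality, applied to $(u+\log\lambda,q)$, gives
\begin{equation}\label{eq:jensen}
(\lambda a_Q)^{p_Q}\le p_Q\int_Q(\lambda w)^{p(x)}\,dx,\qquad\lambda>0 .
\end{equation}
As $p_Q^{1/p_Q}\le2$, it follows that $a_Q\le2\|w\chi_Q\|_\pp$. In the same way $|Q|/a_Q\le2\|w^{-1}\chi_Q\|_\cpp$, and so
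\begin{equation}\label{eq:aQ}
\tfrac12a_Q\le\|w\chi_Q\|_\pp\le2Aa_Q .
\end{equation}
With \eqref{eq:doub}, this shows that there is a positive integer $D=D(n,A)$ such that
\begin{equation}\label{eq:tau}
\tau_R:=\log(a_Q/a_R)\quad\text{satisfies}\quad|\tau_R|\le Dk,\qquad R\in\D_k(Q).
\end{equation}

For $m\ge0$ and $\tau\in\R$, define
\[ H_m(Q,\tau)=\sum_{S\in\D_m(Q)}(a_S/a_Q)^{p_S}e^{\tau(p_Q-p_S)} . \]
Then $H_0=1$. By \eqref{eq:jensen} and \eqref{eq:aQ}, $H_m(Q,0)\le B:=p_+(2A)^{p_+}$. Grouping the cubes $S$ by their ancestors, we get the identity
\begin{equation}\label{eq:comp}
H_{k+m}(Q,\tau)=\sum_{R\in\D_k(Q)}(a_R/a_Q)^{p_R}e^{\tau(p_Q-p_R)}H_m(R,\tau+\tau_R).
\end{equation}
We first estimate $H_m$ when the oscillation of $q$ is small compared to $1/m$.

\begin{lemma}\label{lem:block}
There are $L_0,\kappa,C_1\ge1$, depending only on $n$, $p_+$ and $A$, with the following property. If $m\ge1$ and $\fint_Re^{L_0m|q-q_R|}\,dx\le2$ for all $R\in\D_k(Q)$, $0\le k\le m$, then
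\[ H_m(Q,\tau)\le C_1\fint_Qe^{\kappa|\tau||q-q_Q|}\,dx,\qquad\tau\in\R . \]
\end{lemma}

\begin{proof}
Let $\tilde q=\sum_{S\in\D_m(Q)}q_S\chi_S$ and $\tilde p=1/\tilde q$ on $Q$. By Jensen's inequality, replacing $q$ by $\tilde q$ does not increase any of the means in the statement. For $R\in\D_k(Q)$, $k\le m$, put
\[ v_R=\sum_{S\in\D_{m-k}(R)}(a_S/a_R)^{p_S}\frac{\chi_S}{|S|},\qquad v=v_Q . \]
Then $v_R(R)\le B$, and $v_R=ve^{\tau_R\tilde p}$ on $R$. On each $S$,
\[ \tilde q\log(|R|v_R)=\langle u\rangle_S-\langle u\rangle_R+(q_S-q_R)\log|R| . \]
So this function has mean zero on $R$. Its positive part is at most $|R|v_R$, whose mean is at most $B$. Hence $\fint_R\log^-(|R|v_R)\,dx\le p_+B$, and by Chebyshev's inequality,
\begin{equation}\label{eq:lower}
v_R(E)\ge c_0:=\tfrac18e^{-8p_+B}\qquad\text{if }E\subset R,\ |E|\ge|R|/4 .
\end{equation}

Let $c_1=c_0/(2e^2B)$, and let $C_*$ and $\delta$ be the constants of Lemma \ref{lem:Ainf} for $c=c_1$. Choose $L_0$ so large that $\eta=2\exp(-L_0/(Dp_+^2))$ satisfies $\eta\le1/4$ and $C_*(2^n\eta)^\delta\le1/2$. We claim that for all $k\geq 0$,
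\begin{equation}\label{eq:claim}
v(E)\ge c_1v(R)\qquad\text{if }R\in\D_k(Q),\ E\subset R,\ |E|\ge|R|/2 .
\end{equation}
For $k\ge m$ this is clear, since $v$ is constant on $R$. Let $k<m$ and assume the claim for all later generations. Put $G=\{x\in R:|\tau_R(\tilde p-p_R)|\le1\}$. Since $|\tau_R(\tilde p-p_R)|\le Dmp_+^2|\tilde q-q_R|$, the hypothesis gives $|R\setminus G|\le\eta|R|$. Lemma \ref{lem:Ainf} applies on each child of $R$, so $v(R\setminus G)\le C_*(2^n\eta)^\delta v(R)\le v(R)/2$. Therefore
\[ v(R)\le2v(G)\le2e^{1-\tau_Rp_R}v_R(G)\le2Be^{1-\tau_Rp_R}. \]
On the other hand, $|E\cap G|\ge|R|/4$, so by \eqref{eq:lower},
\[ v(E)\ge e^{-1-\tau_Rp_R}v_R(E\cap G)\ge c_0e^{-1-\tau_Rp_R}\ge c_1v(R). \]
This proves \eqref{eq:claim}. Finally, $H_m(Q,\tau)=\int_Qe^{\tau(p_Q-\tilde p)}v\,dx$, and the second estimate of Lemma \ref{lem:Ainf} gives the result with $\kappa=2p_+^2/\delta$.
\end{proof}

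\begin{proof}[Proof of Proposition \ref{prop:key}]
With $\gamma$ from \eqref{eq:rev}, fix an integer $T$ such that $2^{-\gamma T}\le e^{-2p_+-2}$, and set
\[ J=2+DT,\qquad L=\max\{L_0,\kappa J\},\qquad r=LJ,\qquad K=[\pp]_r^r . \]
None of these constants depends on $w$. For an integer $s\ge1$, call a cube $Q$ \emph{$s$-regular} if
\[ \fint_Re^{Ls|q-q_R|}\,dx\le K\qquad\text{for all }R\in\D_k(Q),\ 0\le k\le Ts . \]
Lemma \ref{lem:count}, applied to each generation, shows that for every uniform family $\calQ$,
\begin{equation}\label{eq:irreg}
\#\{Q\in\calQ:Q\text{ is not $s$-regular}\}\le(Ts+1)e^{s/J}.
\end{equation}

We first show that there is $C_2\ge1$ such that
\begin{equation}\label{eq:shallow}
H_m(Q,\tau)\le C_2\qquad\text{if $Q$ is $s$-regular, }m\le Ts,\ |\tau|\le2s .
\end{equation}
Fix $\theta\in(0,1]$ with $K^\theta\le2$. If $\theta s<1$, then $H_m(Q,\tau)\le Be^{2p_+/\theta}$. Otherwise, let $1\le i\le\theta s$, $k+i\le Ts$ and $R\in\D_k(Q)$. Since $L_0i\le\theta Ls$, Jensen's inequality shows that Lemma \ref{lem:block} applies to $R$ with $i$ generations. By \eqref{eq:tau}, $\kappa|\tau+\tau_R|\le\kappa Js\le Ls$, so $H_i(R,\tau+\tau_R)\le C_1K$. Thus \eqref{eq:comp} gives $H_{k+i}(Q,\tau)\le C_1KH_k(Q,\tau)$. At most $2T/\theta+1$ such steps lead from $H_0$ to $H_m$, which proves \eqref{eq:shallow}.

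Next we remove the restriction on $m$. We show by induction on $m$, for all $s$ and $Q$ at once, that for a suitable $\Gamma\ge C_2$,
\begin{equation}\label{eq:deep}
H_m(Q,\tau)\le\Gamma\qquad\text{if $Q$ is $s$-regular and }|\tau|\le s .
\end{equation}
By \eqref{eq:shallow} we may assume $m>Ts$. Use \eqref{eq:comp} to write $H_m(Q,2\tau)$ as a sum over $R\in\D_{Ts}(Q)$. Since $|2\tau+\tau_R|\le Js$, the induction hypothesis shows that the $Js$-regular cubes $R$ contribute at most $\Gamma H_{Ts}(Q,2\tau)\le C_2\Gamma$. By \eqref{eq:irreg}, there are at most $(TJs+1)e^s$ other cubes. By \eqref{eq:jensen}, \eqref{eq:aQ} and \eqref{eq:rev}, each of them contributes at most
\[
e^{2p_+s}\sum_{S\in\D_{m-Ts}(R)}(a_S/a_Q)^{p_S}
\le Be^{2p_+s}\frac{\|w\chi_R\|_\pp}{\|w\chi_Q\|_\pp}
\le Ce^{2p_+s}2^{-\gamma Ts}\le Ce^{-2s}.
\]
Hence $H_m(Q,2\tau)\le C_2\Gamma+C_3$, with $C_3$ independent of $\Gamma$. By the Cauchy--Schwarz inequality,
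\[ H_m(Q,\tau)^2\le H_m(Q,0)H_m(Q,2\tau)\le B(C_2\Gamma+C_3). \]
The choice $\Gamma=B(C_2+C_3)$ closes the induction.

Now let $Q$ be $s$-regular and $t=e^{-\tau}$, $0\le\tau\le s$. Then \eqref{eq:deep} says that
\[ \sum_{S\in\D_m(Q)}|S|\big(te^{\langle u\rangle_S}/a_Q\big)^{p_S}\le\Gamma t^{p_Q}. \]
Let $m\to\infty$. The Lebesgue differentiation theorem and Fatou's lemma give $\int_Q(tw/a_Q)^{p(x)}dx\le\Gamma t^{p_Q}$. By monotonicity, this integral is at most $\Gamma(t^{p_Q}+e^{-s})$ for all $t\in[0,1]$. For an arbitrary cube it is at most $B\le\Gamma$. In view of \eqref{eq:aQ}, the desired inequality holds with
\[ b_Q=\inf\big(\{1\}\cup\{e^{-s}:Q\text{ is $s$-regular}\}\big). \]
A cube with $b_Q>e^{-s}$ is not $s$-regular. So by \eqref{eq:irreg}, $\sum_{Q\in\calQ}b_Q\le\sum_{s\ge1}e^{1-s}(Ts+1)e^{s/J}<\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:avg}, sufficiency]
We use reducing operators. By \cite[Propositions 4.4 and 4.7]{CP}, which hold for every exponent, there are positive definite symmetric matrices $U_Q$ and $V_Q$ such that for all $\ve\in\R^d$,
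\[ |U_Q\ve|\approx\||W\ve|\chi_Q\|_\pp,\qquad|V_Q\ve|\approx\||W^{-1}\ve|\chi_Q\|_\cpp,\qquad|U_QV_Q|_\op\lesssim A|Q|, \]
with constants depending only on $d$. If $\{\ve_i\}$ is the standard basis, then
\[ |W(x)W^{-1}(y)|_\op\le C(d)A|Q|\sum_{i,j=1}^d|W(x)U_Q^{-1}\ve_i|\,|W^{-1}(y)V_Q^{-1}\ve_j| . \]
By \eqref{eq:scalar}, it therefore suffices to bound $\sum_{Q\in\calQ}X_QY_Q$, where
\[ X_Q=\int_Qf\sigma_Q\,dx,\qquad Y_Q=\int_Qgw_Q\,dx,\qquad\|f\|_\pp,\|g\|_\cpp\le\tfrac12, \]
and $w_Q,\sigma_Q$ are scalar weights with $[w_Q]_{A_\pp},[\sigma_Q]_{A_\cpp}\le A$ and $\|w_Q\chi_Q\|_\pp=\|\sigma_Q\chi_Q\|_\cpp=1$.

We have $X_Q\le1$. Let $t=X_Q^{p_Q-1}$, so that $t^{(p')_Q}=X_Q^{p_Q}$. Young's inequality and Proposition \ref{prop:key}, applied to $\cpp$, give for $0<\epsilon\le1$,
\[
X_Q^{p_Q}=\int_Q\frac f\epsilon\,\epsilon t\sigma_Q\,dx\le\epsilon^{-p_+}\rho_\pp(f\chi_Q)+C\epsilon\big(X_Q^{p_Q}+b_Q\big).
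\]
Taking $\epsilon$ small and summing, we get $\sum_QX_Q^{p_Q}\le C$. By symmetry, $\sum_QY_Q^{(p')_Q}\le C$. Since $X_QY_Q\le X_Q^{p_Q}+Y_Q^{(p')_Q}$, we are done.
\end{proof}

\section{Necessity of the $LO$ Condition}\label{sec:nec}

In this section we prove the second half of Theorem \ref{thm:avg}. Let $1<p_-\le p_+<\infty$ and fix $w_0\in A_\pp$. Lemma \ref{lem:tilt} allows us to multiply a weight by $e^{sq}$ on most cubes of a large family. We will assemble these local products into a new $A_\pp$ weight, apply the lemma again, and repeat.

Fix $\gamma\in(0,1]$ such that \eqref{eq:rev} holds for both $(\pp,w_0)$ and $(\cpp,w_0^{-1})$. Call a collection $\F$ of cubes \emph{thin} if
\[ \sup_P\sum_{Q\in\F,\ Q\subset P}\big(\ell(Q)/\ell(P)\big)^\gamma<\infty . \]
We need two lemmas. The first shows that weights can be prescribed on a thin collection.

\begin{lemma}\label{lem:glue}
Let $\F$ be thin, with the cubes $9Q$, $Q\in\F$, pairwise disjoint. Suppose that for each $Q\in\F$ a weight $w_Q$ satisfies $[w_Q]_P\le A$ for all cubes $P\subset9Q$. Then there is $w\in A_\pp$ that is a constant multiple of $w_Q$ on each $Q\in\F$.
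\end{lemma}

\begin{proof}
We may assume $A\ge[w_0]_{A_\pp}$. Normalize $w_Q$ so that $\|w_Q\chi_{9Q}\|_\pp=\|w_0\chi_{9Q}\|_\pp$. By H\"older's inequality, $\|w_Q^{-1}\chi_{9Q}\|_\cpp\le2A\|w_0^{-1}\chi_{9Q}\|_\cpp$. On $9Q$ let $t(x)=2|x-c_Q|_\infty/\ell(Q)$ and
\[ \alpha=\min\{1,(3-t)_+\},\qquad\beta=\min\{1,(t-1)_+\},\qquad w=\alpha^nw_Q+\beta^nw_0 . \]
Elsewhere let $w=w_0$. Then $w=w_Q$ on $Q$, and $w=w_0$ outside the cubes $3Q$. Since $\max\{\alpha,\beta\}=1$, we have $w\le w_Q+w_0$ and $w^{-1}\le w_Q^{-1}+w_0^{-1}$ on $9Q$. Thus
\begin{equation}\label{eq:top}
\|w\chi_{9Q}\|_\pp\le C\|w_0\chi_{9Q}\|_\pp,\qquad\|w^{-1}\chi_{9Q}\|_\cpp\le C\|w_0^{-1}\chi_{9Q}\|_\cpp .
\end{equation}

First let $P\subset9Q$ and $\epsilon=\ell(P)/\ell(Q)$. If $\epsilon\ge1/4$, then $[w]_P\le36^n[w]_{9Q}\le C$. Let $\epsilon<1/4$. Both $\alpha$ and $\beta$ vary by at most $2\epsilon$ on $P$, so one of them is at least $1/2$ on $P$. Suppose it is $\beta$; in the other case, exchange the roles of $w_0$ and $w_Q$. If $\inf_P\alpha\ge\epsilon$, then $w\approx\lambda w_Q+w_0$ on $P$ for a constant $\lambda$. By the triangle inequality, as in \cite[Lemma 4.10]{CP}, $[\lambda w_Q+w_0]_P\le[w_Q]_P+[w_0]_P\leq 2A$. If $\inf_P\alpha<\epsilon$, then $\alpha\le3\epsilon$ on $P$, and by \eqref{eq:doub},
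\[ \|\alpha^nw_Q\chi_P\|_\pp\le(3\epsilon)^n\|w_0\chi_{9Q}\|_\pp\le C\|w_0\chi_P\|_\pp . \]
Also $w^{-1}\le2^nw_0^{-1}$ on $P$. In both cases $[w]_P\le C$.

Now suppose $P$ lies in no $9Q$. If $P$ meets $3Q$, then $\ell(P)\ge3\ell(Q)$ and $9Q\subset7P$. By \eqref{eq:top}, \eqref{eq:rev} and thinness,
\[ \|w\chi_P\|_\pp\le\|w_0\chi_P\|_\pp+C\sum_{9Q\subset7P}\|w_0\chi_{9Q}\|_\pp\le C\|w_0\chi_{7P}\|_\pp . \]
The same argument applies to $w^{-1}$, so $[w]_P\le C[w_0]_{7P}\le C$.
\end{proof}

The second lemma produces thin collections.

\begin{lemma}\label{lem:select}
Let $\Lambda\ge1$, and let $\calQ_k$ be finite uniform families with $N_k=\#\calQ_k\to\infty$. After passing to a subsequence, there are $\F_k\subset\calQ_k$ with $\#\F_k\ge N_k^{\gamma/(3n)}$ such that $\bigcup_k\F_k$ is thin and the cubes $\Lambda Q$, $Q\in\F_k$, $k\geq1$, are pairwise disjoint.
\end{lemma}

\begin{proof}
Apply Lemma \ref{lem:frost} to each family, with $\beta=\gamma/2$ and dilation $2\Lambda$, and call the resulting subfamilies candidates. We proceed inductively. At stage $k$ we have chosen $\F_1,\dots,\F_{k-1}$, and infinitely many candidates remain. Each has at least $c_kN^{\gamma/(2n)}$ members, where $N$ is the cardinality of its original family, and the $\Lambda$-dilates of its members avoid those of the cubes already chosen.

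Take a candidate with $N$ large, and let $\ell_k$ be its side length. Delete every member that lies, together with a previously chosen cube, in a cube of side $2^k\ell_k$. The number deleted is bounded independently of the candidate. So for large $N$ we can split the rest into two parts, each with at least $N^{\gamma/(3n)}$ members. The unions $U'$ and $U''$ of their $\Lambda$-dilates are bounded sets at positive distance.

In any other candidate, the cubes $\Lambda Q$ that meet both $U'$ and $U''$ are disjoint, have equal side length bounded below, and meet a fixed bounded set. Their number is therefore uniformly bounded. It follows that for one of the two sets, say $U'$, infinitely many candidates have at least a third of their $\Lambda$-dilates disjoint from $U'$. Let $\F_k$ be the corresponding part, and keep only those later candidates and those members. This completes stage $k$.

To prove thinness, fix $P$ and consider the indices $k$ for which $P$ contains a member of $\F_k$. By Lemma \ref{lem:frost}, $\F_k$ contributes at most $C(\ell_k/\ell(P))^{\gamma/2}\le C$ to the sum. For all such $k$ except the smallest, $\ell(P)>2^k\ell_k$. Hence the sum is at most $C+C\sum_k2^{-k\gamma/2}$.
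\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:avg}, necessity]
Assume that $\calN(w)<\infty$ for all $w\in A_\pp$, but $\pp\notin LO_r$ for some finite $r$. Then there are uniform families $\calQ_k$ of $N_k$ cubes such that
\begin{equation}\label{eq:fail}
\min_{Q\in\calQ_k}\fint_QN_k^{r|q-q_Q|}\,dx\to\infty .
\end{equation}
In particular, $N_k\to\infty$. Fix an integer $I\ge8nr/\gamma$, and let $\Lambda_i=100^{I-i}$ for $0\le i\le I$. Take $\F_k$ from Lemma \ref{lem:select} with $\Lambda=\Lambda_0$, and let $\ell_k$ be the side length of its cubes. Set
\[ s_k=\frac\gamma{4n}\log N_k,\qquad m_k=\lceil3Is_k\rceil,\qquad h_k=2^{-m_k}\ell_k . \]
Then $\#\F_k\ge e^{4s_k/3}$. For $Q\in\F_k$, extend $\D_{m_k}(Q)$ to a grid $\mathcal{C}_Q$ of cubes of side $h_k$, which we call cells. Let $\tilde q=A_{\mathcal{C}_Q}q$, which depends on $Q$, and put $w_{Q,i}=w_0e^{is_k\tilde q}$.

We claim that for $0\le i\le I$ there is a constant $K_i$ such that, for every $k$, all but at most $K_i(1+s_k)e^{s_k}$ cubes $Q\in\F_k$ satisfy
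\begin{equation}\label{eq:ind}
[w_{Q,i}]_P\le K_i\qquad\text{for all cubes }P\subset\Lambda_iQ .
\end{equation}
This is clear for $i=0$. Assume it for some $i<I$, and discard the exceptional cubes. The cubes $Q^*=(\Lambda_i/9)Q$, taken over all $k$, form a thin collection. By Lemma \ref{lem:glue}, there is a single $w\in A_\pp$ that is a multiple of $w_{Q,i}$ on each $Q^*$. By assumption, $\calN(w)<\infty$.

Fix $k$ and an integer $\nu\ge0$. Choosing one cube of side $2^\nu h_k$ in each of several $Q^*$ produces a uniform family. So by Lemma \ref{lem:tilt}, fewer than $e^{s_k}$ of the cubes $Q^*$, $Q\in\F_k$, contain a cube $P$ of this side with $[w_{Q,i}e^{s_kq}]_P>36\,\calN(w)$. Only $O(1+s_k)$ values of $\nu$ are possible. Discard all these $Q$ as well.

Let $Q\in\F_k$ be a remaining cube, and let $P\subset Q^*$ be a cube of side $2^\nu h_k$ that is a union of cells. By Jensen's inequality,
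\[ e^{\pm(i+1)s_k\tilde q}\chi_P\le A_{\mathcal{C}_Q}\big(e^{\pm s_k(i\tilde q+q)}\chi_P\big). \]
Since $A_{\mathcal{C}_Q}$ is bounded on $\Lpp(w_0)$ and $L^\cpp(w_0^{-1})$,
\begin{equation}\label{eq:aligned}
[w_{Q,i+1}]_P\le4\calN(w_0)^2[w_{Q,i}e^{s_kq}]_P\le144\,\calN(w_0)^2\calN(w).
\end{equation}
Now let $P'\subset\Lambda_{i+1}Q$ be an arbitrary cube. It lies in a cube $P$ that is a union of cells and has side $2^\nu h_k\le4\ell(P')$ if $\ell(P')\ge h_k$, or side $2h_k$ if $\ell(P')<h_k$. In both cases $P\subset9\Lambda_{i+1}Q\subset Q^*$, so \eqref{eq:aligned} holds. In the first case, $[w_{Q,i+1}]_{P'}\le4^n[w_{Q,i+1}]_P$. In the second, $\tilde q$ is constant on each of the $2^n$ cells of $P$, so Lemma \ref{lem:osc} and \eqref{eq:aligned} bound the oscillation of $(i+1)s_k\tilde q$ on $P$. Hence $[w_{Q,i+1}]_{P'}\le C[w_0]_{P'}$. This proves the claim.

Since $\#\F_k\ge e^{4s_k/3}$, for every large $k$ some $Q\in\F_k$ satisfies \eqref{eq:ind} with $i=I$. Put $\sigma=Is_k$. By Lemma \ref{lem:osc},
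\[ \fint_Qe^{\sigma|\tilde q-q_Q|}\,dx\le C, \]
with $C$ independent of $k$. By Lemmas \ref{lem:tilt} and \ref{lem:osc} applied to $w_0$, all but at most $e^\sigma$ cells $R\subset Q$ satisfy $\fint_Re^{\sigma|q-q_R|}\,dx\le C$. On the other cells this mean is at most $e^\sigma$, so
\[ \fint_Qe^{\sigma|q-\tilde q|}\,dx\le C+e^{2\sigma}2^{-nm_k}\le C+1 . \]
By the Cauchy--Schwarz inequality, $\fint_Qe^{\sigma|q-q_Q|/2}\,dx$ is bounded independently of $k$. Since $\sigma/2\ge r\log N_k$, this contradicts \eqref{eq:fail}.
\end{proof}

\section{Convergence of Approximate Identities}\label{sec:conv}

In this section we prove Theorems \ref{thm:main} and \ref{thm:linear}. The first part of the following lemma uses the covering argument of \cite{CMR} and \cite[Lemma 5.1]{CP}.

\begin{lemma}\label{lem:conv}
Let $\pp$ be any exponent and $W\in\A_\pp$.
\begin{enumerate}
\item If $\calN(W)<\infty$, then \eqref{eq:bound} holds with $C=C(n)\calN(W)$.
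\item If in addition $p_+<\infty$, $\|\phi\|_*<\infty$ and $\int\phi\,dx=1$, then \eqref{eq:conv} holds.
\item If $w$ is scalar and $\phi$ is a mollifier, then $\calN(w)\le C(\phi)\sup_t\|\phi_t*\cdot\|_{\Lpp(w)\to\Lpp(w)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $B=B(0,\ell)$ and let $\calQ$ be a grid of cubes of side $\ell$. Then
\[ |B|^{-1}\chi_B(x-y)\le C(n)\sum_{Q\in\calQ}|3Q|^{-1}\chi_{3Q}(x)\chi_{3Q}(y), \]
and the cubes $3Q$ split into $3^n$ uniform families. If $\Phi\ge|\phi|$ is radial, nonincreasing and integrable, the sets $\{\Phi_t>\lambda\}$ are, up to null sets, balls centered at the origin. Integrating in $\lambda$, we get for $f,g\ge0$,
\[ \iint\Phi_t(x-y)|W(x)W^{-1}(y)|_\op\,g(x)f(y)\,dy\,dx\le C(n)\calN(W)\|\Phi\|_{L^1}\|f\|_\pp\|g\|_\cpp . \]
Take $f=|W\vf|$ and use \eqref{eq:dual}. This shows that the convolution converges absolutely a.e.\ and satisfies \eqref{eq:bound}.

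(2) We show that $\phi_t*\vf\to(\int\phi\,dx)\vf$ whenever $\|\phi\|_*<\infty$. By dominated convergence, bounded functions of compact support are dense in $\Lpp(W)$. Also, $\|\phi\chi_{\{|x|>R\}}\|_*\le\|\min\{\Phi,\Phi(R)\}\|_{L^1}\to0$ as $R\to\infty$. So by (1) we may assume that $\vf$ is bounded and that $\vf$ and $\phi$ have compact support. For $t\le1$, the functions $\phi_t*\vf$ are then uniformly bounded and supported in a fixed cube $Q$, and they converge in $L^1$. By \eqref{eq:scalar}, $|W|_\op\chi_Q\in\Lpp$. Dominated convergence, along a.e.\ convergent subsequences, completes the argument.

(3) There is $c>0$ with $\phi\ge c$ on $B(0,c)$. If $Q$ has side $\ell$ and $t=\sqrt n\,\ell/c$, then $|Q|^{-1}\le C(\phi)\phi_t(x-y)$ for $x,y\in Q$. So the left side of \eqref{eq:N} is at most $C(\phi)\int gw\,\phi_t*(w^{-1}f)\,dx$, and H\"older's inequality applies.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:linear}]
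In each theorem, (b) clearly implies (c). The other implications, and the convergence statements, follow from Lemma \ref{lem:conv} together with Theorem \ref{thm:avg} and Theorem \ref{thm:avglin}, respectively.
\end{proof}

\section{Examples}\label{sec:ex}

In this section we compare our conditions with earlier ones. Since $|q-q_Q|\le1$, only large $N$ matter in the definition of $LO_r$. For large $N$, a volume count shows that every uniform family of $N$ cubes of side $\ell$ has a member $Q$ with
\begin{equation}\label{eq:far}
\dist(Q,0)\ge c(n)N^{1/n}\ell .
\end{equation}

\begin{prop}
$LH\subset LO_\infty$.
\end{prop}

\begin{proof}
By hypothesis, $|q(x)-q(y)|\le C/\log(e+1/|x-y|)$ and $|q(x)-q_\infty|\le C/\log(e+|x|)$. If $\ell\le N^{-1/(2n)}$, the first estimate bounds the oscillation of $q$ on every cube by $C/\log N$. Otherwise, the second does so on the cube in \eqref{eq:far}.
\end{proof}

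\begin{prop}
Suppose $q$ is $C^1$ on $\R^n\setminus\{0\}$ and $|\nabla q(x)|\le C/|x|$. Then $\pp\in LO_\infty$ and $w(x)=|x|^{n/2-nq(x)}\in A_\pp$. If $q(x)=\frac12+\frac14\sin\log|x|$, then no weight satisfies the strong Muckenhoupt condition. In particular, property $\G$ fails and $M$ is unbounded on every weighted $\Lpp$ space.
\end{prop}

\begin{proof}
On the cube in \eqref{eq:far}, $q$ oscillates by at most $CN^{-1/n}$, so $\pp\in LO_\infty$.

For any set $E$ of finite positive measure, $\||E|^{-q(\cdot)}\chi_E\|_\pp\le1$. Applying this to dyadic annuli and summing gives $\|w\chi_{B(0,R)}\|_\pp\le CR^{n/2}$. The weight $w^{-1}$ has the same form relative to $\cpp$, so $[w]_Q\le C$ if $\dist(Q,0)\le\ell(Q)$. If $R=\dist(Q,0)>\ell=\ell(Q)$, then $q$ oscillates by at most $C\ell/R$ on $Q$, and so $w\approx R^{n/2}(\ell/R)^{nq_Q}|Q|^{-q(\cdot)}$ there. Thus
\[ \|w\chi_Q\|_\pp\|w^{-1}\chi_Q\|_\cpp\le CR^n(\ell/R)^{nq_Q}(\ell/R)^{n(1-q_Q)}=C|Q| . \]

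Now let $q=\frac12+\frac14\sin\log|x|$, and suppose some weight satisfies the strong Muckenhoupt condition. The proof of Lemma \ref{lem:tilt} then applies to the disjoint cubes $Q_j=\{e^{-2\pi j}x:x\in[1,2)^n\}$, $j\geq0$. With Lemma \ref{lem:osc}, it shows that for every $s$ there is $j$ with $\fint_{Q_j}e^{s|q-q_{Q_j}|}\,dx\le C$. But this mean is independent of $j$ and tends to infinity with $s$, a contradiction. The last assertion follows because the strong Muckenhoupt condition is implied by the boundedness of $M$, and also by $A_\pp$ together with property $\G$ \cite[Theorem B]{Ni}.
\end{proof}

For the remaining examples, let $\omega(\ell)=\sup_{\ell(Q)\le\ell}\fint_Q|q-q_Q|\,dx$. Exponents with logarithmic mean oscillation were used in the unweighted theory by Lerner \cite{Le05} and by Kapanadze and Kopaliani \cite{KK}.

\begin{prop}\label{prop:vmo}
If $q$ is constant outside a bounded set and $\omega(\ell)\log(1/\ell)\to0$ as $\ell\to0$, then $\pp\in LO$.
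\end{prop}

\begin{proof}
Fix $r$. By \eqref{eq:far}, either $q$ is constant on some cube of the family, or $\ell\le CN^{-1/n}$. In the second case, the $BMO$ norm of $(r\log N)q$ on each cube is at most $r\omega(CN^{-1/n})\log N$, which tends to $0$. Now apply the John--Nirenberg inequality.
\end{proof}

\begin{prop}\label{prop:ex}
Among the continuous exponents with $\frac43\le\pp\le2$, $\pp=2$ outside $[0,1)^n$ and $1\in A_\pp$, there is one in $LO\setminus LO_\infty$ and one that is not in $LO$.
\end{prop}

\begin{proof}
For $k\ge1$, let $N_k=2^{2^k}$ and $\ell_k=N_k^{-2}$. Since $\sum N_k\ell_k<1$, there are families $\calQ_k$ of $N_k$ cubes of side $\ell_k$, all pairwise disjoint and contained in $[0,1)^n$. Define
\[
g_k(x)=\sum_{Q\in\calQ_k}\min\Big\{k,\log^+\frac{\ell_k}{4|x-c_Q|}\Big\},\qquad
q=\frac12+\sum_{k\ge1}\epsilon_k2^{-k}g_k,
\]
where $\frac12\ge\epsilon_1\ge\epsilon_2\ge\dots>0$. Then $q$ is continuous and $\frac12\le q\le\frac34$.

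We have $\|g_k\|_{BMO}\le C(n)$. Indeed, a cube of side less than $\ell_k/2$ meets the support of at most one truncated logarithm, and on larger cubes the mean of $g_k$ is bounded. Also, $g_k$ is Lipschitz with constant $4e^k/\ell_k\le4\ell_k^{-3/2}$. For $\ell\le1/2$, let $k(\ell)$ be the least $k$ with $\ell_k^2\le\ell$, so that $2^{-k(\ell)}\le C/\log(1/\ell)$. Using the $BMO$ bound for $k\ge k(\ell)$ and the Lipschitz bound for $k<k(\ell)$, we get
\begin{equation}\label{eq:omega}
\omega(\ell)\le\frac{C\epsilon_{k(\ell)}}{\log(1/\ell)}+C\epsilon_1\ell^{1/4}.
\end{equation}

Take $\epsilon_1$ small, depending on $n$. If $\ell(Q)\le1/2$, then \eqref{eq:omega} and the John--Nirenberg inequality give
\[ \rho_\pp(|Q|^{-q_Q}\chi_Q)=\fint_Q|Q|^{p(x)(q(x)-q_Q)}\,dx\le C . \]
Thus $\|\chi_Q\|_\pp\le C|Q|^{q_Q}$, and similarly $\|\chi_Q\|_\cpp\le C|Q|^{1-q_Q}$. For larger cubes, both norms are at most $1+|Q|^{1/2}$. Hence $1\in A_\pp$.

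On $Q\in\calQ_k$ we have $N_k^{|q-q_Q|}=2^{\epsilon_k|g_k-\langle g_k\rangle_Q|}$. Here $\langle g_k\rangle_Q\le C$, and $g_k=k$ on a set of measure $ce^{-nk}|Q|$. If $\epsilon_k=\epsilon_1k^{-1/2}$, it follows that $\pp\notin LO_\infty$, while $\pp\in LO$ by \eqref{eq:omega} and Proposition \ref{prop:vmo}. If $\epsilon_k=\epsilon_1$ for all $k$, then $\pp\notin LO_r$ as soon as $r\epsilon_1\log2>n$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:DH}]
Take the second exponent of Proposition \ref{prop:ex}. Kopaliani \cite{Ko} proved that $M$ is bounded on $\Lpp$ whenever $1<p_-\le p_+<\infty$, $\pp$ is constant outside a ball, and $1\in A_\pp$. By Theorem \ref{thm:avg}, there is $w\in A_\pp$ with $\calN(w)=\infty$. Since $|A_\calQ f|\le Mf$, the operator $M$ is unbounded on $\Lpp(w)$. The statement about mollifiers follows from Lemma \ref{lem:conv}(3).
\end{proof}

\section{Application: $\mathscr{H}=\mathscr{W}$}\label{sec:HW}

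Once \eqref{eq:conv} is known, the argument of Meyers and Serrin \cite{MS} applies as it does in \cite[Section 6]{CP}.

\begin{proof}[Proof of Corollary \ref{cor:HW}]
Fix $\vf\in\scrW(W,\Omega)$, $\epsilon>0$ and a mollifier $\phi$. Let $\{U_k\}$ be a locally finite cover of $\Omega$ by open sets $U_k\Subset\Omega$, and let $\psi_k\in C_c^\infty(U_k)$ be a partition of unity. Extended by zero, $\psi_k\vf$ and its derivatives $\psi_k\partial_j\vf+\vf\partial_j\psi_k$ belong to $\Lpp(W)$. Convolution commutes with $\partial_j$, so by \eqref{eq:conv} there is $t_k>0$ such that $\phi_{t_k}*(\psi_k\vf)$ is supported in $U_k$ and lies within $2^{-k}\epsilon$ of $\psi_k\vf$ in the Sobolev norm. The locally finite sum $\sum_k\phi_{t_k}*(\psi_k\vf)$ is smooth and lies within $\epsilon$ of $\vf$.

If $\Omega=\R^n$, let $\vf\in\scrW(W,\R^n)$ be smooth, and let $\psi\in C_c^\infty(\R^n)$ equal $1$ near the origin. Since $|\nabla(\psi(\cdot/k))|\le C/k$, dominated convergence shows that $\psi(\cdot/k)\vf\to\vf$ in $\scrW(W,\R^n)$.
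\end{proof}

\end{document}
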